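\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\title{A proof of the purely singular splitting conjecture for quasi-crosses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0\le a\le b$ with $b\ge1$, and let $M=\{-a,\dots,-1,1,\dots,b\}$. Splittings of finite abelian groups by $M$ describe the lattice tilings by crosses, semi-crosses and quasi-crosses. Leung and Zhang recently classified the purely singular splittings for $a=0$, confirming a conjecture of Woldar. We classify them for all $a$ and $b$. A nontrivial group with such a splitting is cyclic, and its order is $a+b+1$, or $2b+1$ with $a=0$, or a power of $4$ with $(a,b)=(1,2)$. This proves a conjecture of Zhang and Ge from 2018. As a consequence, if $a\ge1$ and $a+b\ge5$ is odd, then the quasi-cross with arms $a$ and $b$ has no lattice tiling in any dimension $n\ge2$.
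\end{abstract}

\section{Introduction}

The use of finite abelian groups to study tilings by cubes goes back to Haj\'os's solution of a problem of Minkowski \cite{M1907}. Stein \cite{S67} applied the same idea to star-shaped unions of unit cubes, and \cite{SS1994} gives an account of the resulting theory. A union of cubes placed at integer points can be identified with a finite set $\mathcal{B}\subset\mathbb{Z}^n$. A \emph{lattice tiling} of $\mathbb{Z}^n$ by $\mathcal{B}$ is a subgroup $\Lambda\le\mathbb{Z}^n$ such that the translates $\mathcal{B}+x$, $x\in\Lambda$, partition $\mathbb{Z}^n$.

Throughout the paper, $a$ and $b$ are integers with $0\le a\le b$ and $b\ge1$. In the notation of Wei and Schwartz \cite{WS22}, the shapes we consider are the limited-magnitude error balls
\[
\mathcal{B}(n,1,b,a)=\{{\bf x}\in\mathbb{Z}^n:\ -a\le x_i\le b \text{ for all } i,\ \mathrm{wt}({\bf x})\le1\},
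\]
where $\mathrm{wt}$ counts nonzero coordinates. This set is a \emph{semi-cross} if $a=0$, a \emph{cross} if $a=b$, and a \emph{quasi-cross} otherwise. Its lattice tilings are the perfect linear codes that correct one error of limited magnitude, an error model that arises in flash memories. Crosses and semi-crosses are treated in \cite{H1983,HS1986,S67,SS1994,S87,W1995}. Quasi-crosses were introduced by Schwartz \cite{S12} and studied further in \cite{S14,YZZG20,Y22,YZ20,ZG18,ZY20}.

The algebraic form of the tiling problem uses the following notion.

\begin{definition}
Let $G$ be a finite abelian group and $M$ a set of nonzero integers. We say that $M$ \emph{splits} $G$ with \emph{splitter set} $S\subseteq G$ if the map $(m,s)\mapsto ms$ is a bijection from $M\times S$ onto $G\setminus\{0\}$. The elements of $M$ are called \emph{multipliers}.
\end{definition}

Put
\[
[-a,b]^*=\{m\in\mathbb{Z}:\ -a\le m\le b,\ m\ne0\}.
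\]
Passing to the quotient $\mathbb{Z}^n/\Lambda$ gives the standard correspondence.

\begin{theorem}\cite{HS1986,S12}\label{thm-tiling}
The set $\mathcal{B}(n,1,b,a)$ admits a lattice tiling of $\mathbb{Z}^n$ if and only if $[-a,b]^*$ splits some abelian group of order $n(a+b)+1$.
\end{theorem}

Hickerson \cite{H1983} showed that the study of splittings reduces to two extreme types.

\begin{definition}
A splitting of $G$ by $M$ is \emph{nonsingular} if no prime factor of $|G|$ divides a multiplier. It is \emph{purely singular} if each prime factor of $|G|$ divides at least one multiplier.
\end{definition}

The first type is governed by groups of prime order.

\begin{theorem}\cite[Theorem 2.2.3]{H1983}\label{thm-nonsingular}
Suppose that every element of $M$ is coprime to $|G|$. Then $M$ splits $G$ if and only if $M$ splits $\mathbb{Z}_p$ for every prime $p$ dividing $|G|$.
\end{theorem}

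For the second type, Woldar \cite{W1995} conjectured the following statement about semi-crosses in 1995. It was proved in 2026 by Leung and Zhang.

\begin{theorem}\cite{LZ26}\label{thm-LZ}
A finite abelian group with a purely singular splitting by $\{1,\dots,b\}$ is cyclic of order $1$, $b+1$ or $2b+1$.
\end{theorem}

This also covers crosses, since a splitter set $S$ for $[-b,b]^*$ gives the splitter set $S\cup(-S)$ for $\{1,\dots,b\}$. Quasi-crosses behave differently: Schwartz \cite{S12} showed that $\{-1,1,2\}$ splits $\mathbb{Z}_{4^t}$ for every $t$. Zhang and Ge predicted that no other quasi-cross has such a family.

\begin{conjecture}\cite{ZG18}\label{conj}
Let $1\le a<b$ and $a+b\ge4$. If $[-a,b]^*$ splits $\mathbb{Z}_N$ purely singularly, then $N=1$ or $N=a+b+1$.
\end{conjecture}

Zhang and Ge verified this for ten pairs $(a,b)$. Yuan and Zhao \cite{YZ20} proved it when $N$ is a power of $2$. In \cite{ZY20} they proved it for $b=a+1$, for $a+b\le14$, for $N$ of the form $2^\alpha p^\beta$ or $2^\alpha p_1p_2$ with odd primes $p,p_1,p_2$, and for splitter sets consisting of units. Yuan \cite{Y22} extended the range to $a+b\le30$ and treated $b=a+3$ with $a\ge3$ odd.

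Our main result settles all pairs $(a,b)$. It contains both Conjecture~\ref{conj} and Theorem~\ref{thm-LZ}.

\begin{theorem}\label{mainthm}
The set $[-a,b]^*$ splits a finite abelian group $G$ purely singularly if and only if $G$ is cyclic and one of the following holds:
\begin{itemize}
\item[(i)] $|G|=1$;
\item[(ii)] $|G|=a+b+1$, and this number is composite;
\item[(iii)] $a=0$, $|G|=2b+1$, and this number is composite;
\item[(iv)] $(a,b)=(1,2)$ and $|G|=4^t$ for some $t\ge2$.
\end{itemize}
\end{theorem}

The proof in \cite{LZ26} uses the fact that the number of multipliers not divisible by a given prime is itself a multiplier. This fails in general when $a>0$, and we argue differently, without using Theorem~\ref{thm-LZ}. We first show that a multiplier and a splitter element never have the same greatest common divisor $q>1$ with $|G|$. We then show that the divisors of $|G|$ exceeding $b$ are all multiples of a single one, and that $|G|$ is a power of that divisor.

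Together with Hickerson's reduction, Theorem~\ref{mainthm} describes all splittings by $[-a,b]^*$ in terms of groups of prime order.

\begin{theorem}\label{thm-all}
Write a finite abelian group as $G=H\oplus K$, where the prime factors of $|H|$ are at most $b$ and those of $|K|$ exceed $b$. Then $[-a,b]^*$ splits $G$ if and only if $H$ is one of the groups in Theorem~\ref{mainthm} and $[-a,b]^*$ splits $\mathbb{Z}_p$ for every prime $p$ dividing $|K|$.
\end{theorem}

If $a\ge1$ and $a+b$ is odd, no group of prime order is split \cite{ZG18}. For these parameters the lattice tiling problem is therefore solved completely.

\begin{corollary}\label{cor-odd}
Let $1\le a<b$ with $a+b$ odd, and let $n\ge2$. There is a lattice tiling of $\mathbb{Z}^n$ by $\mathcal{B}(n,1,b,a)$ if and only if $(a,b)=(1,2)$ and $n=(4^t-1)/3$ for some $t\ge2$.
\end{corollary}

For the other parameters, deciding which groups $\mathbb{Z}_p$ are split is a separate arithmetic problem, which we do not address. Criteria for small $a$ and $b$ can be found in \cite{YZZG20,YZ20,YCFG26}.

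\section{Proof of Theorem~\ref{mainthm}}

The necessity of the conditions in Theorem~\ref{mainthm} rests on one quoted result, due to Szab\'o.

\begin{lemma}\cite[Theorem 3.2]{S87}\label{lem-szabo}
Let $p$ be an odd prime. In any splitting of a cyclic $p$-group $\mathbb{Z}_{p^r}$, either no multiplier or no element of the splitter set is divisible by $p$.
\end{lemma}

Let $M=[-a,b]^*$ split a nontrivial abelian group $G$ with splitter set $S$, and write
\[
k=a+b,\qquad n=|S|,\qquad N=|G|=nk+1.
\]
In particular $N>b$. The splitting is purely singular exactly when every prime factor of $N$ is at most $b$.

We start with groups of small order. For $a=0$, the next lemma is \cite[Chapter 4, Theorem 3]{SS1994}, and our proof follows the same pigeonhole method. A related bound for quasi-crosses is \cite[Theorem 1.2]{ZY20}.

\begin{lemma}\label{lem-small}
If $n\ge2$ and $N<(b+1)^2$, then $a=0$ and $n=2$.
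\end{lemma}

\begin{proof}
Fix $s\in S$ and let $s'\in S\setminus\{s\}$. Call an integer pair $(x,y)\ne(0,0)$ a \emph{relation} if $|x|,|y|\le b$ and $xs+ys'=0$. A relation exists, because the $(b+1)^2$ elements $is+js'$ with $0\le i,j\le b$ cannot all be distinct. By the definition of a splitting, the two entries of a relation are nonzero and have the same sign. If they are positive, then both exceed $a$, since $(-x)s=ys'$ and $xs=(-y)s'$.

Let $(x,y)$ be a positive relation with $x$ minimal, and put
\[
L=\{(i,j):\ 0\le i,j\le b,\ \text{and } i<x \text{ or } j<y\}.
\]
We claim that $(i,j)\mapsto is+js'$ is injective on $L$. Otherwise $L$ contains points $(i,j)$ and $(i+x',j+y')$, where $(x',y')$ is a positive relation. As $x'\ge x$, the second point can lie in $L$ only if $y'<y$. Then $(x'-x,y'-y)$ is a relation with $x'-x\ge0>y'-y$, which is impossible. Hence
\[
N\ge|L|=x(b+1)+(b+1-x)y.
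\]

The equation $-xs=ys'$ shows that $x$ determines $s'$. So the $n-1$ choices of $s'$ give distinct values $x>a$, and we may choose $s'$ with $a+n-1\le x\le b$. In particular $n\le b+1-a$. Using $y\ge a+1$, we get
\begin{align*}
N&\ge(a+1)(b+1)+x(b-a)\\
&\ge(a+1)(b+1)+(a+n-1)(b-a)\\
&=N+a(2b+2-a-2n)\ \ge\ N+a^2.
\end{align*}
Thus $a=0$ and equality holds at each step, which gives $y=1$ and $x=n-1$. Therefore $(1-n)s=s'\in S$. Since $s$ was arbitrary, also $s''=(1-n)^2s\in S$. From $nb\equiv-1\pmod N$ we obtain
\[
bs''=(b+1)(1-n)s=(b+2-n)s.
\]
Here $1\le b+2-n\le b$, so uniqueness of representations forces $n=2$.
\end{proof}

For the rest of this section we assume that the splitting is purely singular. The next lemma is a form of the known reduction to cyclic groups \cite{H1983,S12}.

\begin{lemma}\label{lem-cyclic}
The group $G$ is cyclic.
\end{lemma}

\begin{proof}
Suppose that the Sylow $p$-subgroup of $G$ is not cyclic, so that $|pG|\le N/p^2$. The set $M$ contains $k_p=\lfloor a/p\rfloor+\lfloor b/p\rfloor\ge1$ multiples of $p$, and
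\[
k\le pk_p+2(p-1)\le(3p-2)k_p\le p^2k_p.
\]
These multipliers produce $k_pn$ distinct nonzero elements of $pG$. Hence $N-1=kn\le p^2k_pn\le N-p^2$, a contradiction.
\end{proof}

We now identify $G$ with the ring $\mathbb{Z}_N$. For each positive divisor $q$ of $N$, define
\[
G_q=\{x\in G:\gcd(x,N)=q\},\qquad S_q=S\cap G_q,
\]
\[
M_q=\{m\in M:\gcd(m,N)=q\}.
\]
Then $|G_q|=\varphi(N/q)$, where $\varphi$ is Euler's function. The set $G_1$ is the unit group, and each unit is uniquely a product $ms$ with $m\in M_1$ and $s\in S_1$.

The following lemma holds for any multiplier set. Its proof starts from the classical fact that a factor in a factorization of a finite abelian group may be replaced by its set of inverses (see \cite{SzS09}).

\begin{lemma}\label{lem-key}
If $q>1$, then $M_q$ or $S_q$ is empty.
\end{lemma}

\begin{proof}
The map $(m,s)\mapsto m^{-1}s$ from $M_1\times S_1$ to $G_1$ is injective, because $m^{-1}s=(m')^{-1}s'$ implies $m's=ms'$. As $|M_1||S_1|=|G_1|$, it is also surjective.

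Suppose that $m\in M_q$ and $s\in S_q$. Since $\gcd(m,N)=\gcd(s,N)$, there is a unit $\varepsilon$ with $s=\varepsilon m$. Write $\varepsilon=m_1^{-1}s_1$ with $m_1\in M_1$ and $s_1\in S_1$. Then $m_1s=ms_1$ with $m_1\ne m$, contrary to the uniqueness of representations.
\end{proof}

Call a divisor $q$ of $N$ \emph{small} if $q\le b$ and \emph{large} otherwise. A large divisor is \emph{critical} if all its proper divisors are small. Every large divisor, including $N$, is a multiple of a critical one. Put
\[
X=\{x\in G:\ \gcd(x,N)\text{ is small}\}.
\]

\begin{lemma}\label{lem-X}
\begin{itemize}
\item[(a)] If $s\in S\setminus S_1$, then $\gcd(s,N)$ is large.
\item[(b)] The map $(m,s)\mapsto ms$ is a bijection from $M\times S_1$ onto $X$. Hence, whenever $r\mid D$ and $D\mid N$,
\begin{equation}\label{e-count}
|S_1|\cdot|\{m\in M:\gcd(m,D)=r\}|=|\{x\in X:\gcd(x,D)=r\}|.
\end{equation}
\end{itemize}
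\end{lemma}

\begin{proof}
(a) A small divisor $q$ belongs to $M_q$, so Lemma~\ref{lem-key} applies.

(b) If $s\in S_1$, then $\gcd(ms,N)=\gcd(m,N)\le b$. If $s\in S\setminus S_1$, then $\gcd(ms,N)\ge\gcd(s,N)>b$ by (a). Since $0\notin X$, this gives the bijection, and \eqref{e-count} follows because multiplication by a unit preserves $\gcd(\cdot,D)$.
\end{proof}

We next show that two critical divisors would compete for the same elements of $G$. We write $MS_q=\{ms: m\in M,\ s\in S_q\}$.

\begin{lemma}\label{lem-cover}
Let $q=cu$ and $q'=cv$ be distinct critical divisors, where $c=\gcd(q,q')$, and let $Q=cuv$ be their least common multiple. Then
\[
\frac{|MS_q\cap G_Q|}{|G_Q|}\ge\frac{c-1}{c}\cdot\frac{\varphi(u)}{u}.
\]
If $\gcd(c,u)>1$, the factor $(c-1)/c$ may be omitted.
\end{lemma}

\begin{proof}
Put $h=N/Q$ and $D=N/q=vh$. Neither of $q,q'$ divides the other, so $u,v>1$ and $q<N$. For $r\mid D$, let $\nu(r)$ be the number of $m\in M$ with $\gcd(m,D)=r$.

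Write an element of $G_q$ as $ms$. Then $\gcd(s,N)$ divides $q$, and it is large by Lemma~\ref{lem-X}. As $q$ is critical, $s\in S_q$. Moreover, $\gcd(ms,N)=q\gcd(m,D)$ for all $m\in M$ and $s\in S_q$. It follows that
\[
|S_q|\,\nu(1)=\varphi(D)\qquad\text{and}\qquad|MS_q\cap G_Q|=|S_q|\,\nu(v).
\]
Exactly $q\varphi(D)$ elements of $G$ are coprime to $D$, so \eqref{e-count} gives $|S_1|\,\nu(1)\le q\varphi(D)$. Thus $|S_q|\ge|S_1|/q$, and a second use of \eqref{e-count} yields
\begin{equation}\label{e-lower}
|MS_q\cap G_Q|\ge\frac{1}{cu}\,|\{x\in X:\gcd(x,D)=v\}|.
\end{equation}

Let $y$ be a residue modulo $N/v=cuh$ with $\gcd(y,uh)=1$ and $c\nmid y$, and put $x=vy\in G$. Then $\gcd(x,D)=v$. Also $\gcd(x,N)=v\gcd(y,c)$ is a proper divisor of $q'$, so $x\in X$. Distinct $y$ give distinct $x$.

There are $c\varphi(uh)$ residues modulo $cuh$ that are coprime to $uh$. At most $\varphi(uh)$ of them are divisible by $c$, and none is if $\gcd(c,u)>1$. Since $\varphi(uh)\ge\varphi(u)\varphi(h)$ and $|G_Q|=\varphi(h)$, both assertions follow from \eqref{e-lower}.
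\end{proof}

\begin{lemma}\label{lem-unique}
The integer $N$ has exactly one critical divisor. If $N$ is even, this divisor is $k+1$.
\end{lemma}

\begin{proof}
\noindent\textbf{Case (1): $N$ is even.}
Here we compare two counts of the unit multipliers, as in \cite{LZ26}. Since $N=nk+1$, the integer $k$ is odd. Put $g=(k+1)/2$, so that $a<g\le b<2g$. The set $M\cup\{0\}$ is a complete residue system modulo $2g$, and so it has $g$ odd elements. The $N/2$ odd elements of $G$ are the products of odd multipliers with odd elements of $S$. Hence $2g\mid N$.

The only multiple of $g$ in $M$ is $g$ itself. Taking $D=N$ and $r=g$ in \eqref{e-count} gives $|S_1|=\varphi(N/g)$. Therefore
\[
|M_1|=\frac{\varphi(N)}{\varphi(N/g)}=g\prod_{p\mid N,\ p\nmid N/g}\Bigl(1-\frac1p\Bigr)\ \ge\ g\prod_{p\mid g,\ p\ne2}\Bigl(1-\frac1p\Bigr)=\varphi(2g),
\]
where $p$ runs over primes. The inequality is strict if some odd prime divides both $g$ and $N/g$.

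On the other hand, $M$ has exactly $\varphi(2g)$ elements coprime to $2g$, so $|M_1|\le\varphi(2g)$. This inequality is strict if $N$ has a prime factor not dividing $2g$, because that prime lies in $M\setminus M_1$.

Neither inequality can be strict, so $N/g$ is a power of $2$. Thus $|S_1|=N/(2g)$ and $|X|=k|S_1|=N-N/(2g)$. The subgroup $2gG$ has order $N/(2g)$ and is disjoint from $X$, so $X=G\setminus2gG$. This says that the large divisors of $N$ are exactly those divisible by $2g=k+1$.

\medskip
\noindent\textbf{Case (2): $N$ is odd.}
Suppose that there are two distinct critical divisors. Choose such a pair $q=cu$, $q'=cv$, with $c=\gcd(q,q')$, for which $Q=cuv$ is least. Then $u$ and $v$ are coprime and greater than $1$. Let $\ell$ and $\lambda$ be the largest prime factors of $u$ and $v$, respectively. By symmetry we may assume that $\ell>\lambda$, so $\ell\ge\lambda+2$.

The number $q'\ell/\lambda$ is a large divisor of $N$ that is not a multiple of $q'$. It therefore has a critical divisor $q''\ne q'$, and $\mathrm{lcm}(q',q'')$ divides $q'\ell$. By the choice of $Q$ we have $q'u=Q\le q'\ell$, and so
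\[
u=\ell.
\]
Since $c\ell=q>b\ge\ell$, we get $c>1$, and hence $c\ge3$. If $c<\lambda$, take a prime $p\mid c$ and apply the same argument to the large divisor $q\lambda/p$, which is not a multiple of $q$. It gives $qv=Q\le q\lambda$. Thus
\[
c<\lambda\quad\text{implies}\quad v=\lambda.
\]

The sets $MS_q$ and $MS_{q'}$ are disjoint. Applying Lemma~\ref{lem-cover} to $q$ and to $q'$, we obtain
\begin{equation}\label{e-overlap}
\frac{c-1}{c}\left(\frac{\ell-1}{\ell}+\frac{\varphi(v)}{v}\right)\le1.
\end{equation}
We now check that every possibility leads to a contradiction.
\begin{itemize}
\item If $c<\lambda$, then $v=\lambda\ge5$ and $\ell\ge7$. The left side of \eqref{e-overlap} is at least $\frac23\bigl(\frac67+\frac45\bigr)=\frac{116}{105}$.
\item If $c\ge\lambda\ge5$, then $\varphi(v)/v\ge\prod_{j=3}^{\lambda}(1-1/j)=2/\lambda$. The left side of \eqref{e-overlap} is at least
\[
\frac{\lambda-1}{\lambda}\left(\frac{\lambda+1}{\lambda+2}+\frac2\lambda\right)=1+\frac{\lambda-4}{\lambda^2(\lambda+2)}>1.
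\]
\item If $\lambda=3$ and $c\ge5$, then $v$ is a power of $3$. The left side of \eqref{e-overlap} is at least $\frac45\bigl(\frac45+\frac23\bigr)=\frac{88}{75}$.
\item If $\lambda=c=3$, then $v$ is a power of $3$ and $\gcd(c,v)>1$. The last assertion of Lemma~\ref{lem-cover} applies to $q'$, so the two disjoint sets cover a proportion at least $\frac23\cdot\frac45+\frac23=\frac65$ of $G_Q$.
\end{itemize}
Hence the critical divisor is unique.
\end{proof}

\begin{lemma}\label{lem-power}
Let $q$ be the critical divisor of $N$. Then $N=q^t$ for some $t\ge1$. If $t\ge2$, then $q$ is a prime power and $S\ne S_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-unique}, the large divisors of $N$ are those divisible by $q$, so $X=G\setminus qG$. Lemma~\ref{lem-X} then shows that $S\setminus S_1$ is a splitter set for $qG\cong\mathbb{Z}_{N/q}$, and this splitting is again purely singular.

Suppose that $N/q>1$. Then $S\ne S_1$ and $N/q\ge k+1>b$. Thus $N/q$ is a large divisor of $N$, so $q$ divides $N/q$ and is its critical divisor. Induction on $N$ gives $N=q^t$.

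Finally, let $t\ge2$. If $q$ had two prime factors $\lambda<\ell$, then $q\ell/\lambda$ would be a large divisor of $N$ not divisible by $q$. So $q$ is a prime power.
\end{proof}

\bigskip

\noindent\textit{Proof of Theorem~\ref{mainthm}.}
We first check that the listed groups occur. For the trivial group take $S=\emptyset$. In (ii) take $S=\{1\}$, and in (iii) take $S=\{1,-1\}$. In these two cases the order is composite and at most $2b+1$, so its prime factors are at most $b$. The splittings in (iv) are those of Schwartz \cite{S12}.

Conversely, consider a purely singular splitting of a nontrivial group. By Lemmas~\ref{lem-cyclic} and~\ref{lem-power}, the group is $\mathbb{Z}_N$ with $N=q^t$, where $q$ is the critical divisor. Note that $N$ is composite, since $N>b$ and its prime factors are at most $b$.

Suppose that $t=1$, and let $p$ be a prime factor of $N$. Then $p\le b$ and $N/p\le b$, so $N\le b^2$. By Lemma~\ref{lem-small}, either $n=1$, or $a=0$ and $n=2$. These are cases (ii) and (iii).

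Now let $t\ge2$. By Lemma~\ref{lem-power}, $N$ is a power of a prime $p$, and $S$ contains a multiple of $p$. Since $p\in M$, Lemma~\ref{lem-szabo} shows that $p=2$. Cyclic $2$-groups were treated in \cite{W1995,YZ20}, and we include a short argument for completeness.

By Lemma~\ref{lem-unique} we have $q=k+1$. As $b\ge2$, it follows that $q\ge4$ and $N\ge q^2\ge16$. Recall that $G_1=\{\pm1\}\times C$, where $C$ is the cyclic $2$-group of residues congruent to $1$ modulo $4$. The only element of order $2$ in $C$ is $w=1+N/2$.

\medskip
\noindent\textbf{Case (1): $q=4$.}
Either $(a,b)=(1,2)$, which is (iv), or $(a,b)=(0,3)$. In the latter case $M_1=\{1,3\}$, so $3S_1=G_1\setminus S_1$ and hence $9S_1=S_1$. As $9$ is a nontrivial element of $C$, some power of $9$ equals $w$. For $s\in S_1$, the distinct elements $s,ws\in S_1$ then satisfy $2s=2ws$, a contradiction.

\medskip
\noindent\textbf{Case (2): $q\ge8$.}
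Now $4\in M$. Let $V=\{x\in G: x\equiv1\pmod{N/4}\}$, the subgroup of order $4$ of $C$. The elements $4s$ with $s\in S_1$ are distinct, so each coset of $V$ contains at most one element of $S_1$ and at most one element of $-S_1$. The nonzero integer-valued function $f={\bf 1}_{S_1}+{\bf 1}_{-S_1}$ on $G_1$ thus has sum at most $2$ on each coset, and it cannot be constant on every coset. By Fourier inversion, there is a character $\chi$ of $G_1$, nontrivial on $V$, with
\[
0\ne\sum_{x\in G_1}f(x)\chi(x)=(1+\chi(-1))\sum_{s\in S_1}\chi(s).
\]
Hence $\chi(-1)=1$. The factorization $G_1=M_1S_1$ gives $\sum_{m\in M_1}\chi(m)=0$.

The values of $\chi$ are $(N/2)$-th roots of unity, and the $(N/2)$-th cyclotomic polynomial is $z^{N/4}+1$. So the values $1$ and $-1$ occur equally often in this vanishing sum. Since $1\in M_1$, there is $m\in M_1$ with $\chi(m)=-1$. Then $m^2$ lies in $C\cap\ker\chi$. This subgroup of $C$ does not contain $V$, so it is contained in $\{1,w\}$. Therefore $m^2\equiv1\pmod{N/2}$, and $m\equiv\pm1\pmod{N/4}$. But $|m|<q$ and $N/4\ge2q$, so $m=\pm1$ and $\chi(m)=1$. This contradiction completes the proof. \qed

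\section{Proofs of Theorem~\ref{thm-all} and Corollary~\ref{cor-odd}}

We keep the notation $M=[-a,b]^*$ and $k=a+b$. The passage from $G$ to $H$ and $K$ below is Hickerson's reduction \cite{H1983}, written out for our multiplier set.

\bigskip

\noindent\textit{Proof of Theorem~\ref{thm-all}.}
Every multiplier acts bijectively on $K$. Hence, if $T$ and $T'$ are splitter sets for $H$ and $K$, then $(T+K)\cup T'$ is a splitter set for $G$. With Theorems~\ref{thm-nonsingular} and~\ref{mainthm}, this proves sufficiency.

Conversely, let $S$ be a splitter set for $G$. Since $ms\in H$ if and only if $s\in H$, the set $T=S\cap H$ splits $H$. This splitting is purely singular, so $H$ is one of the cyclic groups in Theorem~\ref{mainthm}.

Let $\pi:G\to H$ be the projection. For a divisor $d>1$ of $|H|$, let $\sigma_d$ be the number of $s\in S$ for which $\pi(s)$ has order $d$, and let $\tau_d$ be the number of elements of $T$ of order $d$. Let $\gamma(e,d)$ be the number of $m\in M$ with $e/\gcd(e,m)=d$. Counting the $x\in G$ for which $\pi(x)$ has order $d$, and the elements of $H$ of order $d$, we find
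\[
\sum_{e}\gamma(e,d)\,\sigma_e=|K|\,\varphi(d)=|K|\sum_{e}\gamma(e,d)\,\tau_e,
\]
where $e$ runs over the multiples of $d$ that divide $|H|$. As $\gamma(d,d)>0$, downward induction gives $\sigma_d=|K|\,\tau_d$ for all $d>1$.

Consequently, if $s\in S$ and $\pi(s)\ne0$, then $\pi(s)$ has the same order as some element of $T$, and so $m\pi(s)\ne0$ for all $m\in M$. Thus $ms\in K$ if and only if $s\in K$, and $S\cap K$ splits $K$. Theorem~\ref{thm-nonsingular} finishes the proof. \qed

\bigskip

\noindent\textit{Proof of Corollary~\ref{cor-odd}.}
We first recall why $M$ splits no group $\mathbb{Z}_p$ of prime order \cite{ZG18}. Suppose that $S$ is a splitter set, and let $U=\mathbb{Z}_p\setminus\{0\}$. In the group algebra $\mathbb{F}_2[U]$, identify each subset of $U$ with the sum of its elements. Then $MS=U$, so $M^2S=kU=U$ because $k$ is odd. However, $M^2$ is the sum of the group elements $m^2$ over $m\in M$, and the terms for $m=1$ and $m=-1$ cancel. So $M^2S$ has at most $(k-2)|S|<p-1$ nonzero coefficients, a contradiction.

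By Theorem~\ref{thm-all}, the groups split by $M$ are therefore exactly those in Theorem~\ref{mainthm}. Case (iii) is excluded because $a\ge1$, and cases (i) and (ii) are excluded because $n\ge2$. Only case (iv) remains, and Theorem~\ref{thm-tiling} gives the result. \qed

\end{document}
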